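\documentstyle[prd,aps]{revtex}

\begin{document}

\draft

\title{The minimal scalar sea\\ for spin 1/2 baryon magnetic moments}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
We study baryons built from a three-quark core and a sea that has no magnetic
moment of its own. Earlier fits of such wavefunctions to the eight octet
magnetic moments, with experimental errors, needed six or more parameters. We
give a scalar sea wavefunction that needs four ($\chi^2/{\rm DOF}=3.01/4$) and
one that needs five ($\chi^2/{\rm DOF}=0.575/3$). We also determine how much sea
the data require. For a sea of arbitrary spin, flavor and color, its probability
in the $\Xi$ is at least $(6.05\pm0.25)\%$. For a scalar flavor octet sea, its
probability in some baryon is at least $(8.2\pm0.4)\%$. Explicit wavefunctions
that reproduce all eight moments show that both bounds are sharp.
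\end{abstract}

\section{Introduction}

The standard quark model (SQM) misses the hyperon magnetic moments by many times
their experimental errors. The small value of $\mu_{\Xi^0}-\mu_{\Xi^-}$ is a
long-standing example~\cite{franklin,kl}. One remedy keeps the quark model
operator and adds to the wavefunction a sea of gluons and $q\bar q$-pairs,
labelled by its total quantum numbers~\cite{song}.

Gupta, Huerta and S\'anchez-Col\'on~\cite{ghs1} showed that a flavor octet sea of
spin 0 (a scalar sea) fits the eight measured moments. They obtained
$\chi^2=5.60$ with six parameters and $0.838$ with seven. With a spin 1 sea added
they reached $1.43$ with six parameters~\cite{ghs2}. Their later seven-parameter
fit, which also describes four semileptonic ratios, has $\chi^2=0.7$ from the
moments~\cite{ghs3}. The fits of Refs.~\cite{ghs1,ghs2} have sea probabilities as
large as 20--35\%, and it was not known how much of this is needed.

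Other authors modify the operator instead. Pondrom~\cite{pondrom} obtains a mean
discrepancy of $0.024\,\mu_N$ with four parameters. Bartelski and
Tatur~\cite{bt} fit seven moments with five parameters and an external
$\Sigma^0$--$\Lambda$ mixing angle, finding $\chi^2/{\rm DOF}=1.3$, or $0.06$
with a sixth parameter. They leave out the transition moment, for which their
prediction would add about $1.6$ to $\chi^2$.

In this paper we find the least sea compatible with the data. We then give
wavefunctions close to this minimum that have only one or two sea parameters.
Section II sets up the wavefunctions and proves an inequality valid for any sea.
Section III derives the bounds and the fits, and Sec.~IV summarizes them. Every
new number follows from the closed formulas given below.

\section{Spin 1/2 baryon wavefunctions with a general sea}

Let $\tilde B$ denote the SQM state of the baryon $B$, and let $S_0$ be a sea
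with no spin, flavor or color. We write
\begin{equation}
B=\sqrt{1-P_B}\,\tilde B\,S_0+\sqrt{P_B}\,B' ,
\label{general}
\end{equation}
and call $P_B$ the sea probability. The normalized state $B'$ has the spin,
isospin and hypercharge of $B$. Its sea is orthogonal to $S_0$, but otherwise its
sea and its three-quark core are arbitrary.

As in Refs.~\cite{ghs1,ghs2,ghs3}, the core quarks are treated as distinct from
the sea, and the magnetic moment operator $\hat\mu=\sum_q\mu_q\sigma^q_Z$ acts on
the core alone. Thus $\mu_B=\sum_q(\Delta q)^B\mu_q$, and the two terms of
Eq.~(\ref{general}) do not interfere.

For each isospin multiplet $N,\Sigma,\Xi,\Lambda$ take the spin-up member with
$I_3=I$ and define
\begin{equation}
v_B=(\Delta u)^B-(\Delta d)^B,\qquad s_B=(\Delta s)^B .
\end{equation}
Let $V_B$ be the difference of the moments of the members with $I_3=\pm I$, and
let $\bar\mu_B$ be their average. We trade the $\mu_q$ for
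\begin{equation}
x=\mu_u-\mu_d,\qquad y=\frac12(\mu_u+\mu_d),\qquad w=y-\mu_s .
\end{equation}
For any sea, isospin symmetry gives
\begin{equation}
V_B=x\,v_B .
\label{vec}
\end{equation}
For a scalar sea $\sum_q(\Delta q)^B=1$, so that in addition
\begin{equation}
\bar\mu_B=y-w\,s_B .
\label{sca}
\end{equation}

{\em Scalar octet sea.} We use the sea multiplets $S_\pi,S_K,S_{\bar K},S_\eta$
and the channel labels of Ref.~\cite{ghs1}, with the normalization absorbed into
the amplitudes:
\begin{eqnarray}
N&=&\bar\beta_0\tilde NS_0+\bar\beta_1\tilde NS_\eta+\bar\beta_2\tilde\Lambda S_K
+\bar\beta_3\tilde NS_\pi+\bar\beta_4\tilde\Sigma S_K,\nonumber\\
\Xi&=&\beta_0\tilde\Xi S_0+\beta_1\tilde\Xi S_\eta+\beta_2\tilde\Lambda S_{\bar K}
+\beta_3\tilde\Xi S_\pi+\beta_4\tilde\Sigma S_{\bar K},\nonumber\\
\Sigma&=&\gamma_0\tilde\Sigma S_0+\gamma_1\tilde NS_{\bar K}+\gamma_2\tilde\Xi S_K
+\gamma_3\tilde\Lambda S_\pi+\gamma_4\tilde\Sigma S_\eta+\gamma_5\tilde\Sigma S_\pi,
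\nonumber\\
\Lambda&=&\delta_0\tilde\Lambda S_0+\delta_1\tilde NS_{\bar K}+\delta_2\tilde\Xi S_K
+\delta_3\tilde\Lambda S_\eta+\delta_4\tilde\Sigma S_\pi .
\label{octet}
\end{eqnarray}
Each product is coupled to the isospin of the baryon, and the leading amplitude
is $\sqrt{1-P_B}$. Reference~\cite{ghs1} expresses the seventeen sea amplitudes
through six $SU(3)$ coefficients. We leave them independent.

The cores $\tilde N,\tilde\Sigma,\tilde\Xi,\tilde\Lambda$ have
$(s,v)=(0,\frac53)$, $(-\frac13,\frac43)$, $(\frac43,-\frac13)$, $(1,0)$. A
channel contributes the $s$ of its core. If the core has isospin $I_c>0$ and the
sea has isospin $I_s$, it contributes the $v$ of its core times
\[
\frac{\langle I_3^{\rm core}\rangle}{I_c}
=\frac{I(I+1)+I_c(I_c+1)-I_s(I_s+1)}{2I_c(I+1)} .
\]
Interference occurs only between $\tilde\Lambda$ and $\tilde\Sigma^0$ cores with
the same sea, through
$\langle\tilde\Lambda|\Delta u-\Delta d|\tilde\Sigma^0\rangle=2/\sqrt3$. Hence
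\begin{eqnarray}
s_N&=&\bar\beta_2^2-\frac13\bar\beta_4^2,\qquad
v_N=\frac53-\frac53\bar\beta_2^2-\frac{20}9\bar\beta_3^2-\frac79\bar\beta_4^2
-\frac43\bar\beta_2\bar\beta_4,\nonumber\\
s_\Xi&=&\frac43-\frac13\beta_2^2-\frac53\beta_4^2,\qquad
v_\Xi=-\frac13+\frac13\beta_2^2+\frac49\beta_3^2+\frac{11}9\beta_4^2
-\frac43\beta_2\beta_4,\nonumber\\
s_\Sigma&=&-\frac13+\frac13\gamma_1^2+\frac53\gamma_2^2+\frac43\gamma_3^2,\qquad
s_\Lambda=1-\delta_1^2+\frac13\delta_2^2-\frac43\delta_4^2,\nonumber\\
v_\Sigma&=&\frac43+\frac13\gamma_1^2-\frac53\gamma_2^2-\frac43\gamma_3^2
-\frac23\gamma_5^2-\frac{2\sqrt6}3\gamma_3\gamma_5,\nonumber\\
\frac{\mu_{\Sigma^0\Lambda}}x&=&\frac{\gamma_0\delta_0+\gamma_4\delta_3}{\sqrt3}
+\frac56\gamma_1\delta_1-\frac16\gamma_2\delta_2-\frac13\gamma_3\delta_4
+\frac4{3\sqrt6}\gamma_5\delta_4 .
\label{forms}
\end{eqnarray}
These agree with Table III of Ref.~\cite{ghs1}. For complex amplitudes, or for
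several orthogonal sea octets, $s_B$ and $v_B$ contain sums of the same quadratic
forms. The bounds below are then unchanged.

{\em An inequality for any sea.} We now show that every state with $J=I=1/2$,
made of three quarks and an arbitrary sea, obeys
\begin{equation}
v\le\frac53 .
\label{lemma}
\end{equation}
The proof uses a reference particle and singlet projectors, a device taken from
the theory of quantum cloning~\cite{kay}.

Let $\vec\sigma_n$ and $\vec\tau_n$ be the spin and isospin Pauli matrices of
quark $n=1,2,3$, with $\vec\tau_n=0$ on a strange quark. By the Wigner--Eckart
theorem, $\sum_n\sigma_n^i\tau_n^a$ has the matrix elements of $v\,\sigma^i\tau^a$
within the multiplet. Couple the multiplet to total spin and isospin zero with a
fictitious particle $R$ of spin and isospin $1/2$. In that state
\begin{equation}
\langle M\rangle=9v,\qquad
M=\sum_{n=1}^3(\vec\sigma_n\cdot\vec\sigma_R)(\vec\tau_n\cdot\vec\tau_R).
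\end{equation}
Replacing a strange quark by a light quark of completely random spin and isospin
does not change $\langle M\rangle$. So it suffices to prove $M\le15$ for three
light quarks.

The operator $M$ conserves the total spin $j$ and total isospin $j'$ of the three
quarks and $R$. If $j=2$, each $\vec\sigma_n\cdot\vec\sigma_R$ equals 1 and
$M\le3$. The case $j'=2$ is the same.

For $j=0$ or 1, at fixed $j_Z$, we have
$\vec\sigma_n\cdot\vec\sigma_R=1-4|e_n\rangle\langle e_n|$. Here $e_n$ is the
state in which quark $n$ and $R$ form a singlet and the other two quarks have
spin $j$. With cyclic phase conventions, distinct $e_n$ have overlap $-1/2$ for
$j=0$ and $+1/2$ for $j=1$. Their Gram matrix is therefore
$g_0\Pi+g_1(1-\Pi)$, where $\Pi_{nm}=1/3$ and
\[
(g_0,g_1)=(0,3/2)\quad{\rm for}\ j=0,\qquad
(g_0,g_1)=(2,1/2)\quad{\rm for}\ j=1 .
\]
Put $E=\sum_n|e_n\rangle\langle e_n|$. For any function $h$,
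\begin{equation}
\langle e_n|h(E)|e_m\rangle=g_0h(g_0)\,\Pi_{nm}+g_1h(g_1)\,(1-\Pi)_{nm}.
\label{spectral}
\end{equation}

Denote the isospin analogues by primes, and let $f_n=e_n\otimes e'_n$. Then
\[
15-M=4\Big(3+E+E'-4\sum_n|f_n\rangle\langle f_n|\Big).
\]
This is nonnegative exactly when the $3\times3$ matrix
$\Gamma_{nm}=4\langle f_n|(3+E+E')^{-1}|f_m\rangle$ has no eigenvalue above 1.
Applying Eq.~(\ref{spectral}) to both factors gives
$\Gamma=\Gamma_0\Pi+\Gamma_1(1-\Pi)$, where, with $F(a,b)=ab/(3+a+b)$,
\begin{eqnarray*}
\Gamma_0&=&\frac43\,[F(g_0,g_0')+2F(g_1,g_1')],\\
\Gamma_1&=&\frac43\,[F(g_0,g_1')+F(g_1,g_0')+F(g_1,g_1')].
\end{eqnarray*}
The pair $(\Gamma_0,\Gamma_1)$ equals $(1,\frac12)$ for $j=j'=0$,
$(\frac25,\frac{53}{65})$ for $j\ne j'$, and $(\frac{13}{14},\frac{25}{44})$ for
$j=j'=1$. None of these numbers exceeds 1, which proves Eq.~(\ref{lemma}).

\section{Application to magnetic moments}

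We use the same data and experimental errors as Ref.~\cite{ghs1} (see
Table~\ref{moments}). In nuclear magnetons the central values give
\begin{eqnarray}
&&V_N=4.705890,\qquad V_\Sigma=3.618,\qquad V_\Xi=-0.5993,\nonumber\\
&&\bar\mu_N=0.439902,\qquad\bar\mu_\Sigma=0.649,\qquad\bar\mu_\Xi=-0.95035 .
\end{eqnarray}
The bounds are stated at these values, with errors propagated linearly.

{\em Minimum for an arbitrary sea.} Let $r=-V_\Xi/V_N=0.12735\pm0.0030$.
Equation~(\ref{vec}) gives $v_\Xi=-r\,v_N$ whatever the quark moments are. Apply
Eq.~(\ref{lemma}) to the nucleon and to $\Xi'$ in Eq.~(\ref{general}):
\[
-\frac53\,r\ \le\ v_\Xi\ \le\ -\frac13(1-P_\Xi)+\frac53P_\Xi .
\]
It follows that
\begin{equation}
P_\Xi\ge\frac{1-5r}6=0.0605\pm0.0025 .
\label{bound1}
\end{equation}
This holds for any spin, flavor and color of the sea, and any $SU(3)$ breaking.

The bound cannot be raised, even by using all eight moments. Take the nucleon
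without sea, and take $\Xi'=\tilde NS_\Omega$, where $S_\Omega$ is a scalar sea
with $I=0$ and $Y=-2$. Both inequalities are then equalities, and the $N$ and
$\Xi$ moments fix $x$, $y$ and $w$. The two $\Sigma$ moments are linear in
$\gamma_1^2$ and $\gamma_2^2$. The last two data fix $\delta_1$ and $\delta_4$.
The solution is wavefunction A of Table~\ref{extremal}.

{\em Minimum for a scalar octet sea.} Let $P_*$ be the least value of
$\max_BP_B$ among wavefunctions (\ref{octet}) that reproduce the data. Define
\begin{equation}
\kappa=\frac{\bar\mu_\Sigma-\bar\mu_N}{\bar\mu_N-\bar\mu_\Xi}=0.150403,\qquad
\rho=-\frac{V_\Xi}{V_\Sigma}=0.165644 .
\end{equation}
Eliminating $x,y,w$ from Eqs.~(\ref{vec}) and (\ref{sca}) gives
$s_\Sigma-s_N+\kappa(s_\Xi-s_N)=0$ and $\rho v_\Sigma+v_\Xi=0$. So, for any $k$
and with $\ell=k/\rho$,
\begin{equation}
-(1+\kappa)s_N+(s_\Sigma+kv_\Sigma)+(\kappa s_\Xi+\ell v_\Xi)=0 .
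\label{dual}
\end{equation}
We choose $k=(\sqrt{31}-4)/3=0.522588$, which gives $\ell=3.15489$, and bound the
three terms with Eqs.~(\ref{forms}).

The first term is at most $(1+\kappa)P_N/3$. For the second,
\begin{eqnarray}
&&\frac{4k-1}3+\frac53(1-k)P_\Sigma-(s_\Sigma+kv_\Sigma)\nonumber\\
&&\quad=\frac13\Big[(4-6k)\gamma_1^2+5(1-k)\gamma_4^2+(1-k)\gamma_3^2
+2\sqrt6\,k\gamma_3\gamma_5+(5-3k)\gamma_5^2\Big]\ge0 .
\label{square}
\end{eqnarray}
The inequality holds because $k<2/3$ and $(1-k)(5-3k)=6k^2$, which makes the last
three terms a perfect square.

The third term is $(4\kappa-\ell)/3$ plus a quadratic form in the $\beta_i$. The
coefficients of $\beta_1^2$ and $\beta_3^2$ are 0 and $4\ell/9=1.402$. The
$(\beta_2,\beta_4)$ block is
\[
\left(\begin{array}{cc}(\ell-\kappa)/3&-2\ell/3\\
-2\ell/3&11\ell/9-5\kappa/3\end{array}\right)
=\left(\begin{array}{cc}1.00149&-2.10326\\-2.10326&3.60530\end{array}\right),
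\]
with largest eigenvalue $4.77699$. The form is therefore at most
$4.77699\,P_\Xi$. Inserting the three bounds in Eq.~(\ref{dual}), we find
\begin{equation}
0.38347\,P_N+0.79569\,P_\Sigma+4.77699\,P_\Xi\ \ge\
\frac{1+\ell-4k-4\kappa}3=0.48764 .
\label{tradeoff}
\end{equation}
The coefficients sum to $5.9561$, so $P_*>0.0818$.

For the converse, set
$\bar\beta_4^2=\beta_2^2+\beta_4^2=0.082$, and choose $\gamma_5/\gamma_3$ so that
the square in Eq.~(\ref{square}) vanishes. The remaining unknowns are found in
order:
\begin{itemize}
\item $V_N$ gives $x$, and then $V_\Xi$ gives $\beta_2/\beta_4$;
\item $\bar\mu_N$ and $\bar\mu_\Xi$ give $y$ and $w$;
\item the two $\Sigma$ moments give $\gamma_2^2$ and $\gamma_3^2$;
\item $\mu_\Lambda$ and $\mu_{\Sigma^0\Lambda}$ give $\delta_1$ and $\delta_4$.
\end{itemize}
The result is wavefunction B of Table~\ref{extremal}, in which every
$P_B\le0.082$. Thus
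\begin{equation}
0.0818<P_*\le0.0820 .
\label{bound2}
\end{equation}
The experimental errors, mainly those of $\mu_{\Sigma^-}$ and $\mu_{\Xi^0}$, move
this value by $\pm0.004$.

{\em Fits with one and two sea parameters.} We now keep one channel in each
multiplet. For $N$, $\Sigma$ and $\Xi$ it is the largest channel of wavefunction
B. The $\Lambda$ does not enter Eq.~(\ref{tradeoff}), and for it we take the
channel that lowers $s_\Lambda$ most. Each channel is weighted by the number of
charge states of its core:
\begin{eqnarray}
N&\propto&\tilde NS_0+\sqrt{3t}\;\tilde\Sigma S_K,\qquad
\Lambda\propto\tilde\Lambda S_0+\sqrt{3t}\;\tilde\Sigma S_\pi,\nonumber\\
\Sigma&\propto&\tilde\Sigma S_0+\sqrt{2t}\;\tilde\Xi S_K,\qquad
\Xi\propto\tilde\Xi S_0+\sqrt{3t'}\;\tilde\Sigma S_{\bar K}.
\label{ansatz}
\end{eqnarray}
Equations~(\ref{forms}) reduce to
\begin{eqnarray}
s_N&=&-\frac t{1+3t},\qquad v_N=\frac{5+8t}{3(1+3t)},\qquad
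s_\Lambda=\frac{1-t}{1+3t},\nonumber\\
s_\Sigma&=&\frac{8t-1}{3(1+2t)},\qquad v_\Sigma=\frac{4-2t}{3(1+2t)},\nonumber\\
s_\Xi&=&\frac{4-3t'}{3(1+3t')},\qquad v_\Xi=\frac{8t'-1}{3(1+3t')},\qquad
\mu_{\Sigma^0\Lambda}=\frac x{\sqrt{3(1+2t)(1+3t)}} .
\label{closed}
\end{eqnarray}
The proton and neutron moments are matched exactly by $x=V_N/v_N$ and
$y=\bar\mu_N+ws_N$. The values of $\chi^2$ below are evaluated at the stated
parameters, so they are upper limits on the minima.

Fit 1 has $t'=t$, and so has four parameters in all. It obeys the SQM relation
$3(\mu_{\Xi^0}+\mu_{\Xi^-})+\mu_p+\mu_n=8\mu_\Lambda$, whose two sides are
$-4.822\pm0.043$ and $-4.904\pm0.032$. Three further ratios depend on $t$ alone:
\begin{eqnarray}
\frac{V_\Xi}{V_N}=\frac{8t-1}{5+8t}&\quad\Rightarrow\quad&t=0.040\pm0.002,
\nonumber\\
\frac{V_\Sigma}{V_N}=\frac{(4-2t)(1+3t)}{(5+8t)(1+2t)}&\quad\Rightarrow\quad&
t=0.035\pm0.006,\nonumber\\
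\frac{\bar\mu_\Sigma-\bar\mu_N}{\bar\mu_N-\mu_\Lambda}
=\frac{1-8t-30t^2}{3(1+2t)}&\quad\Rightarrow\quad&t=0.039\pm0.004 .
\end{eqnarray}
The three determinations agree. With $t=0.038$ and $w=1.1695$ we obtain
\begin{equation}
\mu_u=1.8826,\quad\mu_d=-1.0826,\quad\mu_s=-0.7695,\qquad
\chi^2/{\rm DOF}=3.01/4 .
\end{equation}
The mean discrepancy over the eight moments is $0.010\,\mu_N$.

Fit 2 lets $t'$ differ from $t$. With $t=0.0374$, $t'=0.0400$ and $w=1.1702$,
\begin{equation}
\mu_u=1.8821,\quad\mu_d=-1.0810,\quad\mu_s=-0.7696,\qquad
\chi^2/{\rm DOF}=0.575/3 .
\end{equation}

The moments are listed in Table~\ref{moments}, and Table~\ref{compare} compares
the fits with earlier ones. Fit 1 has a lower $\chi^2$ than the six-parameter fit
of Ref.~\cite{ghs1}, with two parameters fewer. Fit 2 has a lower $\chi^2$ than
all the six- and seven-parameter fits of Refs.~\cite{ghs1,ghs2,ghs3}. For $n$
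parameters, Akaike's criterion~\cite{akaike} is $\chi^2+2n$. Both fits bring it
below 12, which no six-parameter fit can do. Their sea probabilities lie between
7\% and 11\%, close to $P_*$.

The ratio $\mu_u/\mu_d=-1.74$ is not forced by the data. Replace each $B$ by
$\sqrt{1-p}\,B+\sqrt p\,\tilde\Lambda S'_B$, where $S'_B$ has the flavor of $B$
and belongs to a second, orthogonal scalar octet. This sends $\mu_B$ to
$(1-p)\mu_B+p\mu_s$ and $\mu_{\Sigma^0\Lambda}$ to $(1-p)\mu_{\Sigma^0\Lambda}$.
Dividing $x$ and $w$ by $1-p$ at fixed $\mu_s$ restores every moment. One can
therefore impose $\mu_u=-2\mu_d$ and vary $p$ instead, with the same $\chi^2$ and
the same number of parameters. Fit 1 then has $p=0.122$, $m_u=m_d=278$ MeV and
$m_s=406$ MeV, and its largest sea probability rises to 21\%.

\section{Summary}

We have asked how small and how simple a sea can account for the octet magnetic
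moments when only the core quarks carry a moment. Any such sea has probability at
least 6.05\% in the $\Xi$. A scalar octet sea has probability at least 8.2\% in
some baryon. Both bounds are sharp and assume nothing about $SU(3)$ breaking or
the quark moments. The wavefunction (\ref{ansatz}) fits the data within
experimental errors with one sea parameter instead of three. With two it has a
smaller $\chi^2$ than the earlier six- and seven-parameter sea fits.

These results have three limitations.
\begin{itemize}
\item The channels and weights in Eq.~(\ref{ansatz}) were selected with the data
in view, as were the nonzero coefficients in the earlier fits. There are 320 ways
to pick one channel per multiplet, and neither the DOF nor Akaike's criterion
counts such discrete choices. The fits show that this sea is sufficient, not that
QCD produces it. The bounds do not depend on this selection.
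\item We have treated magnetic moments only. Our fits give $g_A/g_V=v_N=1.59$,
and they do not replace the analysis of semileptonic decays in Ref.~\cite{ghs3}.
\item The bounds do not apply to a sea with its own magnetic moment, such as a
pion cloud with orbital currents. They show instead that a model with less sea
than Eq.~(\ref{bound1}) allows must go beyond the operator $\hat\mu$ or the SQM
form of the leading term in Eq.~(\ref{general}).
\end{itemize}

\begin{table}
\caption{Wavefunctions that reproduce the central values of all eight moments.
Sea amplitudes not listed vanish. Wavefunction A saturates Eq.~(\ref{bound1}) and
has $(x,y,w)=(2.82353,\,0.43990,\,1.10988)$ and
$\mu_{\Sigma^0\Lambda}/x=0.57021$. Wavefunction B gives the upper limit in
Eq.~(\ref{bound2}) and has $(x,y,w)=(2.93588,\,0.40957,\,1.10987)$ and
$\mu_{\Sigma^0\Lambda}/x=0.54839$.}
\label{extremal}
\begin{tabular}{cclccc}
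&Baryon&Sea amplitudes&$P_B$&$s_B$&$v_B$\\
\hline
A&$N$&none&0&0&$5/3$\\
&$\Sigma$&$\gamma_1=0.37345$, $\gamma_2=0.24304$&0.1985&$-0.18840$&1.28137\\
&$\Xi$&$0.24605$ for $\tilde NS_\Omega$&0.0605&1.25261&$-0.21225$\\
&$\Lambda$&$\delta_1=0.21334$, $\delta_4=0.06610$&0.0499&0.94866&0\\
\hline
B&$N$&$\bar\beta_4=0.28636$&0.0820&$-0.02733$&1.60289\\
&$\Sigma$&$\gamma_2=0.21173$, $\gamma_3=-0.17935$, $\gamma_5=0.06689$&0.0815&
$-0.21573$&1.23234\\
&$\Xi$&$\beta_2=-0.14653$, $\beta_4=0.24602$&0.0820&1.22530&$-0.20413$\\
&$\Lambda$&$\delta_1=0.21555$, $\delta_4=0.15540$&0.0706&0.92134&0\\
\end{tabular}
\end{table}

\begin{table}
\caption{Magnetic moments in nuclear magnetons. Contributions to $\chi^2$ are in
parentheses. The errors on the nucleon moments are below $10^{-6}$.}
\label{moments}
\begin{tabular}{ccccc}
Baryon&Data&Ref.~\cite{ghs1}&Fit 1&Fit 2\\
\hline
$p$&2.792847&2.7928&2.7928 (0)&2.7928 (0)\\
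$n$&$-1.913043$&$-1.9130$&$-1.9130$ (0)&$-1.9130$ (0)\\
$\Lambda$&$-0.613\pm0.004$&$-0.616$&$-0.6099$ (0.594)&$-0.6122$ (0.035)\\
$\Sigma^+$&$2.458\pm0.010$&2.456&2.4544 (0.130)&2.4584 (0.002)\\
$\Sigma^0$&---&0.624&0.652&0.655\\
$\Sigma^-$&$-1.160\pm0.025$&$-1.208$&$-1.1501$ (0.158)&$-1.1486$ (0.207)\\
$\Xi^0$&$-1.250\pm0.014$&$-1.248$&$-1.2686$ (1.768)&$-1.2506$ (0.002)\\
$\Xi^-$&$-0.6507\pm0.0025$&$-0.6500$&$-0.6511$ (0.026)&$-0.6509$ (0.008)\\
$|\Sigma^0\to\Lambda|$&$1.61\pm0.08$&1.52&1.5636 (0.336)&1.5647 (0.321)\\
$\chi^2/{\rm DOF}$&&5.60/2&3.01/4&0.575/3\\
\end{tabular}
\end{table}

\begin{table}
\caption{Core plus sea fits to the eight moments with experimental errors. The
number of parameters $n$ includes the quark moments. The entry for
Ref.~\protect\cite{ghs3} is the magnetic part of a fit to twelve data.}
\label{compare}
\begin{tabular}{lcccc}
Fit&$n$&$\chi^2$&$\chi^2+2n$&$\max_BP_B$\\
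\hline
Scalar sea~\cite{ghs1}&6&5.60&17.6&0.23\\
Scalar sea~\cite{ghs1}&7&0.838&14.8&0.20\\
Scalar and vector sea~\cite{ghs2}&6&1.43&13.4&0.35\\
Scalar and vector sea~\cite{ghs3}&7&0.7&---&---\\
Fit 1&4&3.01&11.0&0.10\\
Fit 2&5&0.575&10.6&0.11\\
\end{tabular}
\end{table}

\end{document}
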